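\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{times,amsmath,amssymb,amsthm,stmaryrd}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\define}[1]{\textbf{#1}}
\newcommand{\imp}{\Rightarrow}
\newcommand{\dimp}{\Leftarrow}
\newcommand{\val}[1]{\llbracket #1\rrbracket}
\newcommand{\U}{\mathbin{\mathsf U}}
\newcommand{\Si}{\mathbin{\mathsf S}}
\newcommand{\Rel}{\mathbin{\mathsf R}}
\newcommand{\G}{\mathsf G}
\newcommand{\Hi}{\mathsf H}
\newcommand{\E}{\mathsf E}
\newcommand{\A}{\mathsf A}
\newcommand{\X}{\mathsf X}
\newcommand{\gtl}{\mathsf{GTL}}
\newcommand{\gctl}{\mathsf{GCTL}}
\newcommand{\T}{\mathbb T}
\newcommand{\zero}{\mathbf 0}
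\newcommand{\one}{\mathbf 1}

\title{G\"odel Temporal Logic is Decidable\\ over Every Set of Truth Values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A G\"odel logic is determined by a closed set $V\subseteq[0,1]$ of truth values. Linear temporal logic over $V=[0,1]$ is known to be {\sc pspace}-complete, but the validities change with the order type and topology of $V$. In this paper we prove decidability for \emph{every} $V$. The linear-time logic is {\sc pspace}-complete over the natural numbers, and is in {\sc exptime} over every class of countable flows definable in monadic second-order logic. The branching-time logic is {\sc exptime}-complete. The proof shows that finitely many obstructions determine which regular trees of order and limit constraints can be solved in $V$. It also decides emptiness for tree automata with registers ranging over an arbitrary linear order.
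\end{abstract}

\section{Introduction}

G\"odel logics form a family, with one logic for each closed set $V\subseteq[0,1]$ containing $0$ and $1$. All infinite sets $V$ have the same propositional validities, but quantifiers can tell them apart, often at a high computational price. For instance, the first-order logic of a countably infinite $V$ is never recursively enumerable \cite{BPZ}. The tenses `eventually' and `henceforth' are quantifiers over time, and they too are sensitive to $V$. For $V=[0,1]$, Aguilera, Di\'eguez, Fern\'andez-Duque and McLean showed that G\"odel temporal logic is {\sc pspace}-complete and gave it a complete calculus \cite{pspace,calculus,journal}. Their models are built by unwinding quasimodels, a process that needs room for new truth values between old ones. A general $V$ does not provide this room.

Here we show that the good computational behaviour of G\"odel temporal logic holds throughout the family. For every $V$, the logic of the natural numbers is {\sc pspace}-complete. Decidability also survives the passage to branching time and to arbitrary linear time, two directions related to those suggested in \cite{calculus,journal}. The G\"odel version of $\sf CTL$ over $V$ is {\sc exptime}-complete. The logic of `until' and `since' over $V$ is in {\sc exptime} on the rationals, on all linear orders, on all well-orders, and on every class of countable flows definable in monadic second-order logic ($\sf MSO$). We assume nothing about $V$: it may have any countable Cantor--Bendixson rank, and need not have a computable presentation.

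Decidability of the basic G\"odel modal logics was proved in \cite{CMRR} for sets of truth values satisfying certain homogeneity conditions. Closer to our methods is the work on automata whose registers range over a linear order. On words, the integers were treated by Demri and D'Souza \cite{DD}, and general linear orders, under computability assumptions, by Segoufin and Toru\'nczyk \cite{ST}. On trees, the integers were treated in \cite{CKL,DQ}. Toru\'nczyk and Zeume \cite{TZ} handle trees together with suprema and infima, over complete dense orders; for $V=[0,1]$ our results are close to theirs. We know of no earlier result for trees over arbitrary orders, even without limits. From \cite{DD,DQ} we take the idea of replacing solvability by a regular condition that is exact on regular inputs. The use of well-quasi-orders to control G\"odel sets is due to Beckmann, Goldstern and Preining \cite{BGP}.

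Our proof has three stages. First, we describe a model by a \emph{constraint tree}, which introduces truth values one at a time and may ask that a new value be very close to an old one. Second, we record what such a tree \emph{demands} of each interval between two values. An interval of $V$ can be described in the same terms, and the tree can be solved in $V$ as soon as $V$ simulates its demands. Third, we show that finite systems of demands are well-quasi-ordered by simulation. Hence there are finitely many minimal ones that $V$ fails to simulate, and a small automaton can check that none of them occurs. The resulting algorithm depends on $V$ only through this finite set.

\section{Syntax and Semantics}

A \define{G\"odel set} is a closed set $V\subseteq[0,1]$ containing $0$ and $1$. We write $\wedge$ and $\vee$ for minimum and maximum, put $\sup\varnothing=0$ and $\inf\varnothing=1$, and define
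\[
(a\imp b)=\begin{cases}1&\text{if }a\le b\\ b&\text{otherwise,}\end{cases}
\qquad
(a\dimp b)=\begin{cases}0&\text{if }a\le b\\ a&\text{otherwise.}\end{cases}
\]
Both of our languages contain propositional variables, the constant $\bot$ with value $0$, and the connectives $\wedge,\vee,\imp,\dimp$, which are evaluated pointwise. We abbreviate $\varphi\imp\bot$ by $\neg\varphi$ and $\neg\bot$ by $\top$.

\begin{defn}[linear time]
A \define{flow} is a nonempty linear order $(T,<)$. A \define{$V$-model} on it assigns a function $\val p\colon T\to V$ to each variable $p$. The tenses $\U$ and $\G$ are interpreted by
\[
\val{\varphi\U\psi}(t)=\sup_{s>t}\Bigl(\val\psi(s)\wedge\inf_{t<r<s}\val\varphi(r)\Bigr),
\qquad
\val{\G\varphi}(t)=\inf_{s>t}\val\varphi(s),
\]
and $\Si$ and $\Hi$ are their mirror images. For a class $\mathcal C$ of flows, $\gtl_V(\mathcal C)$ is the set of formulas with value $1$ at every point of every $V$-model on a flow in $\mathcal C$.
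\end{defn}

Over $\mathbb N$, the tenses of \cite{calculus} are given by $\bigcirc\varphi=\bot\U\varphi$, $\Diamond\varphi=\varphi\vee(\top\U\varphi)$ and $\Box\varphi=\varphi\wedge\G\varphi$.

\begin{defn}[branching time]
A \define{branching $V$-model} is a set $T$ with a serial binary relation and a function $\val p\colon T\to V$ for each variable $p$. The values of $\E\X\varphi$ and $\A\X\varphi$ at $t$ are the supremum and infimum of $\val\varphi$ over the successors of $t$. On a path $t_0,t_1,\dots$, the expressions $\varphi\U\psi$ and $\varphi\Rel\psi$ take the values
\[
\sup_{j}\Bigl(\val\psi(t_j)\wedge\bigwedge_{i<j}\val\varphi(t_i)\Bigr)
\quad\text{and}\quad
\inf_{j}\Bigl(\val\psi(t_j)\vee\bigvee_{i<j}\val\varphi(t_i)\Bigr).
\]
The formulas $\E(\varphi\U\psi)$ and $\E(\varphi\Rel\psi)$ denote the suprema of these values over all paths from $t$, and $\A(\varphi\U\psi)$ and $\A(\varphi\Rel\psi)$ denote the infima. The set of formulas with value $1$ everywhere in all such models is $\gctl_V$.
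\end{defn}

Since $V$ is closed, all values lie in $V$. Suprema and infima need not be attained.

\begin{example}\label{ex}
The formula $\Diamond(p\imp\bigcirc p)$ of \cite{journal} has value below $1$ at $t$ exactly when $\val p$ is strictly decreasing from $t$ onwards. So it belongs to $\gtl_V(\mathbb N)$ if and only if $V$ is well-ordered.

The formula $\neg\G\neg\neg(\G p\dimp p)$ fails at $t$ exactly when $\val p(s)<\val{\G p}(s)$ for all $s>t$. Over $\mathbb Q$ this embeds a dense order in $V$, so $V$ is uncountable. Conversely, an uncountable $V$ contains a Cantor set, and the left endpoints of its gaps provide such a valuation. So this formula belongs to $\gtl_V(\mathbb Q)$ if and only if $V$ is countable.
\end{example}

\begin{lem}\label{lemLS}
A formula falsified in a $V$-model on a flow is falsified on a countable subflow. A formula falsified in a branching $V$-model is falsified at the root of a $V$-model on the tree $\omega^{<\omega}$.
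\end{lem}

\begin{proof}
Start with a falsifying point. For each supremum or infimum used to evaluate a subformula at points already chosen, and each $j$, add a point or a path that approximates it to within $2^{-j}$. Closing off gives a countable set. By induction on formulas, restricting to this set changes no values. In the branching case, unravel the result, listing the successors of each point with repetitions if necessary.
\end{proof}

From now on we fix a G\"odel set $V$. Constants in complexity bounds may depend on $V$.

\section{Intervals of truth values}

In this section we show that $V$ is self-similar near each of its points. An \define{interval} is a nonempty bounded open interval of real numbers. An \define{embedding} is a strictly increasing continuous map. For intervals $I$ and $J$, we write $I\sqsubseteq J$ if $V\cap I$ embeds in $V\cap J$. This is a preorder containing inclusion.

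Recall that a preorder is a \define{well-quasi-order} (wqo) if it has no \define{bad} sequence, that is, no infinite sequence $a_0,a_1,\dots$ with $a_i\not\le a_j$ for all $i<j$. The following is proved in \cite{BGP}.

\begin{theorem}\label{thmBGP}
The countable compact subsets of $\mathbb R$ are well-quasi-ordered by embeddability.
\end{theorem}

\begin{lem}\label{lemShrink}
For each $c\in V$ there are reals $c^-<c<c^+$ such that
\[
(c^-,v)\sqsubseteq(u,v)\ \text{ if }u<c\le v,
\qquad
(u,c^+)\sqsubseteq(u,v)\ \text{ if }u\le c<v.
\]
\end{lem}

\begin{proof}
By symmetry it suffices to find $c^-$. For each $u<c$ we will embed $V\cap(c^-,c)$ in $V\cap(u,c)$ by a map that remains continuous when extended by the identity on $[c,\infty)$. If $V$ contains a left neighbourhood of $c$, an affine map will do.

Otherwise, choose reals $w_0<w_1<\cdots$ outside $V$ and converging to $c$. The sets $K_n=V\cap(w_n,w_{n+1})$ are compact. We claim that all but finitely many of them embed in infinitely many $K_m$. If infinitely many $K_m$ contain an interval, this is clear. If not, almost all are nowhere dense. A nowhere dense compact set is contained in a Cantor set, and every uncountable compact set contains one. As all Cantor sets of reals are order-isomorphic, the claim follows if infinitely many $K_m$ are uncountable. In the remaining case almost all are countable, and infinitely many exceptions to the claim would yield a bad sequence, contradicting Theorem~\ref{thmBGP}.

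Let $N$ exceed the indices of the exceptions, and put $c^-=w_N$. Given $u<c$, embed $K_N,K_{N+1},\dots$ in $K_{m_0},K_{m_1},\dots$ respectively, where $m_0<m_1<\cdots$ and $w_{m_0}>u$. The union of these maps is as required.
\end{proof}

We fix such $c^-$ and $c^+$ for every $c\in V$. If $I=(u,v)$ and $c\in V\cap I$, the \define{splitting} of $I$ at $c$ is the $7$-tuple of intervals
\[
I|c=\bigl((u,c),\ (u,c^+),\ (c^-,c),\ (c^-,c^+),\ (c,c^+),\ (c^-,v),\ (c,v)\bigr).
\]
The first two entries describe the room to the left of $c$, the last two the room to its right, and the middle three the behaviour of $V$ near $c$.

\begin{lem}\label{lemSplit}
Let $c\in V\cap I$.
\begin{enumerate}
\item Every entry of $I|c$ is $\sqsubseteq I$.
\item If $e$ embeds $V\cap I$ in $V\cap J$, then every entry of $I|c$ is $\sqsubseteq$ the corresponding entry of $J|e(c)$.
\end{enumerate}
\end{lem}

\begin{proof}
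Let $\delta>0$ be such that $(c-\delta,c+\delta)\subseteq I$. By Lemma~\ref{lemShrink}, each entry of $I|c$ is $\sqsubseteq$ the interval obtained from it by replacing $c^\pm$ with $c\pm\delta$. These intervals are contained in $I$, which proves the first item. For the second, take $\delta$ so small that $e$ maps $V\cap(c-\delta,c+\delta)$ into $(e(c)^-,e(c)^+)$, and compose with $e$.
\end{proof}

\section{Demand systems}

We now abstract from splittings, so that the room offered by $V$ can be compared with the room required by a model.

\begin{defn}
A \define{demand system} is a set $S$ together with a set $\Pi(s)\subseteq S^7$ of \define{demands} for each $s\in S$. A relation $Z$ between two demand systems is a \define{simulation} if, whenever $s\mathrel Zs'$ and $\pi\in\Pi(s)$, there is $\pi'\in\Pi(s')$ with $\pi_i\mathrel Z\pi'_i$ for all $i$. We write $s\preceq s'$ if some simulation relates $s$ to $s'$.

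A system is \define{hereditary} if $\Pi(\pi_i)\subseteq\Pi(s)$ for all $s$, all $\pi\in\Pi(s)$ and all $i$. A \define{pattern} is an element of a finite hereditary system.
\end{defn}

The relation $\preceq$ is a preorder and is itself a simulation. Within one system, $\Pi(s)\subseteq\Pi(s')$ implies $s\preceq s'$.

We make the set of intervals a demand system by putting $\Pi(I)=\{I|c: c\in V\cap I\}$. By Lemma~\ref{lemSplit}, $\sqsubseteq$ is a simulation, so
\begin{equation}\label{eqSim}
I\sqsubseteq J\quad\text{implies}\quad I\preceq J.
\end{equation}

Patterns may be cyclic, and this allows a finite object to demand infinitely many truth values. For example, suppose the only demand of $s$ has $s$ as its last entry, and has no further demands in its other entries. Then $s\preceq I$ says that $V\cap I$ contains an infinite increasing sequence. If $s$ is also the first entry, then $s\preceq I$ says that $V\cap I$ contains a copy of $\mathbb Q$.

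\begin{prop}\label{propWqo}
Patterns are well-quasi-ordered by $\preceq$.
\end{prop}

\begin{proof}
We use the minimal bad sequence argument of Nash-Williams \cite{NW}. Suppose there is a bad sequence. Choose one, $s_0,s_1,\dots$, such that each $|\Pi(s_n)|$ is least possible among bad sequences beginning with $s_0,\dots,s_{n-1}$. Call an entry $t$ of a demand in $\Pi(s_n)$ \emph{lower} for $s_n$ if $\Pi(t)\subsetneq\Pi(s_n)$. By heredity, every other entry satisfies $\Pi(t)=\Pi(s_n)$. Let $L$ be the set of all lower entries of all the $s_n$.

We claim that $L$ is a wqo. Otherwise, since each $s_n$ has finitely many lower entries, there is a bad sequence $t_0,t_1,\dots$ with $t_j$ lower for $s_{n_j}$ and $n_0<n_1<\cdots$. As $t_j\preceq s_{n_j}$, the sequence $s_0,\dots,s_{n_0-1},t_0,t_1,\dots$ is bad. This contradicts the choice of $s_{n_0}$.

In each demand of $\Pi(s_n)$, replace the entries that are not lower by a new symbol $*$, comparable only with itself. This gives a finite set $F_n\subseteq(L\cup\{*\})^7$. Finite products of wqos are wqos, and so are the finite subsets of a wqo under domination \cite{Higman}. Hence there are $m<n$ such that each tuple in $F_m$ is componentwise below a tuple in $F_n$. It follows that
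\[
{\preceq}\ \cup\ \{(t,t'):\Pi(t)=\Pi(s_m)\text{ and }\Pi(t')=\Pi(s_n)\}
\]
is a simulation between the systems of $s_m$ and $s_n$. Thus $s_m\preceq s_n$, a contradiction.
\end{proof}

\section{Constraint trees}

Our trees are subtrees of $\{0,1\}^*$ in which every node has one or two children. We write $|m|$ for the depth of a node $m$.

\begin{defn}
A \define{constraint tree} of width $k$ assigns to each node $n$ a linearly ordered set $B_n$ of at most $k$ \define{variables}, called its \define{bag}, with least element $\zero$ and greatest element $\one$. The bag of the root is $\{\zero,\one\}$. If $m$ is a child of $n$, then either $B_m$ is a suborder of $B_n$, or $m$ \define{inserts} a single variable $b$ into $B_n$, where $b$ occurs only in the subtree of $m$. An inserted variable may be \define{attached} to one of its two neighbours in $B_m$.

A \define{realization} is a map $h$ from the variables to $V$ that is strictly increasing on each bag, with $h(\zero)=0$ and $h(\one)=1$. It is
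\begin{itemize}
\item \define{admissible} if $h(z)^-<h(b)<h(z)^+$ whenever $b$ is attached to $z$;
\item \define{tight} if $|h(b)-h(z)|<2^{-|m|}$ whenever $m$ inserts $b$ attached to $z$.
\end{itemize}
\end{defn}

We code a constraint tree over a finite alphabet. The label of a node gives the size of its bag, and either the positions retained from its parent or the position and attachment of the insertion. The tree is \define{regular} if it has finitely many distinct labelled subtrees.

Attachments will be used to certify suprema and infima. A model will give rise to an admissible realization, and a tight realization will give rise to a model.

Next we associate a demand system with a constraint tree. The \define{left ends} of a variable $x$ are the symbols $x$ and $x^-$, and its \define{right ends} are $x$ and $x^+$. A \define{slot} at a node $n$ is a triple $(n,\xi,\zeta)$, where $\xi$ is a left end of some $x\in B_n$, $\zeta$ is a right end of some $y\in B_n$ with $x\le y$, and $(\xi,\zeta)\ne(x,x)$. The elements of our system are the slots and one extra element $\circ$, with $\Pi(\circ)=\varnothing$.

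\begin{defn}\label{defIssue}
Let $s=(n,\xi,\zeta)$ be a slot, with $x$ and $y$ as above, and let $m$ be a child of $n$.
\begin{enumerate}
\item If $x,y\in B_m$, then $(m,\xi,\zeta)$ is a \define{successor} of $s$.
\item If $m$ inserts $b$ with $x<b<y$, then $s$ \define{issues} the demand
\begin{multline*}
\bigl((m,\xi,b),\ (m,\xi,b^+),\ (m,b^-,b),\ (m,b^-,b^+),\\ (m,b,b^+),\ (m,b^-,\zeta),\ (m,b,\zeta)\bigr).
\end{multline*}
\item If $m$ inserts $b<x$ attached to $x$, and $\xi=x^-$, then $s$ issues the same demand with its first two entries replaced by $\circ$.
\item If $m$ inserts $b>y$ attached to $y$, and $\zeta=y^+$, then $s$ issues the same demand with its last two entries replaced by $\circ$.
\end{enumerate}
The slots occurring in a demand issued by $s$ also count as successors of $s$. We let $\Pi(s)$ be the set of demands issued by slots reachable from $s$ in zero or more successor steps.
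\end{defn}

This system is hereditary. If $h$ is defined and strictly increasing on $B_n$, we put $h(x^\pm)=h(x)^\pm$ and associate with $s=(n,\xi,\zeta)$ the interval $I_h(s)=(h(\xi),h(\zeta))$. For a slot $\sigma$ at the root this interval does not depend on $h$, and we denote it by $I(\sigma)$.

\begin{lem}\label{lemSound}
If $h$ is an admissible realization, then $s\preceq I_h(s)$ for every slot $s$.
\end{lem}

\begin{proof}
Suppose that a slot $t$ issues a demand for the variable $b$. Then $h(b)\in I_h(t)$; in cases 3 and 4 of Definition~\ref{defIssue} this holds by admissibility. The intervals of the slots in the demand are the corresponding entries of $I_h(t)|h(b)$. By Lemma~\ref{lemSplit}(1), it follows that $I_h(t)\sqsubseteq I_h(s)$ whenever $t$ is reachable from $s$.

Let $Z$ relate $\circ$ to all intervals, and relate a slot $s$ to $J$ when $I_h(s)\sqsubseteq J$. Suppose that $s\mathrel ZJ$, and that $\pi\in\Pi(s)$ is issued by $t$ for the variable $b$. Some $e$ embeds $V\cap I_h(t)$ in $V\cap J$. By Lemma~\ref{lemSplit}(2), each entry of $\pi$ is $Z$-related to the corresponding entry of $J|e(h(b))$. So $Z$ is a simulation.
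\end{proof}

The next lemma is the heart of the proof. Although a new variable is constrained by its whole bag, it suffices to meet the demands of the old variables two at a time.

\begin{lem}\label{lemReal}
If $\sigma\preceq I(\sigma)$ for every slot $\sigma$ at the root, then the tree has a tight realization.
\end{lem}

\begin{proof}
We define $h$ from the root down, ensuring that $s\preceq I_h(s)$ for every slot $s$ at each node reached. Suppose this holds at $n$, and let $m$ be a child of $n$. If $(m,\xi,\zeta)$ involves only variables of $B_n$, then its demands are among those of $(n,\xi,\zeta)$, so the condition is inherited. It remains to choose $h(b)$ when $m$ inserts $b$.

Let $X$ be the set of $c\in V$ such that
\[
(m,b^-,b)\preceq(c^-,c),\qquad (m,b^-,b^+)\preceq(c^-,c^+),\qquad (m,b,b^+)\preceq(c,c^+).
\]
For each left end $\xi$ of a variable below $b$, and each right end $\zeta$ of a variable above $b$, put
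\begin{align*}
L_\xi&=\{c\in X: h(\xi)<c,\ (m,\xi,b)\preceq(h(\xi),c),\ (m,\xi,b^+)\preceq(h(\xi),c^+)\},\\
R_\zeta&=\{c\in X: c<h(\zeta),\ (m,b,\zeta)\preceq(c,h(\zeta)),\ (m,b^-,\zeta)\preceq(c^-,h(\zeta))\}.
\end{align*}
If $h(\xi)<c<d$ with $c,d\in V$, then Lemma~\ref{lemShrink} gives $(h(\xi),c^+)\sqsubseteq(h(\xi),d)$. By \eqref{eqSim}, each $L_\xi$ is therefore upward closed in $X$. Similarly, each $R_\zeta$ is downward closed in $X$.

The slot $s=(n,\xi,\zeta)$ issues a demand for $b$. Since $s\preceq I_h(s)$, this demand is simulated by some splitting $I_h(s)|c$, which says precisely that $c\in L_\xi\cap R_\zeta$. So every $L_\xi$ meets every $R_\zeta$.

Suppose that $b$ is attached to its upper neighbour $z$, and let $u=h(z)-2^{-|m|}$. We add to the sets $L_\xi$ the upward closed set $L=\{c\in X:c>u\}$. To see that it meets each $R_\zeta$, note that $h(z)\le h(\zeta)$, so that by Lemma~\ref{lemShrink},
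\[
(n,z^-,\zeta)\ \preceq\ (h(z)^-,h(\zeta))\ \sqsubseteq\ (u,h(\zeta)).
\]
Hence the demand issued by $(n,z^-,\zeta)$ for $b$ is simulated by a splitting of $(u,h(\zeta))$ at some point, and this point lies in $L\cap R_\zeta$. If instead $b$ is attached to its lower neighbour, we add a downward closed set in the same way.

We now have finitely many upward closed and finitely many downward closed subsets of the chain $X$, and each of the former meets each of the latter. Both families are nonempty, as $\zero<b<\one$, and both are linearly ordered by inclusion. Let $h(b)$ be a common point of their smallest members. Then $h$ is strictly increasing on $B_m$, all slots involving $b$ satisfy the required condition, and the attachment, if any, is tight.
\end{proof}

\section{Obstructions}

There are ten slots at the root, and they are the same for all constraint trees. For each such slot $\sigma$, the patterns $p$ with $p\not\preceq I(\sigma)$ form an upward closed set. By Proposition~\ref{propWqo}, this set is the upward closure of a finite set $\mathcal O_\sigma$, which depends only on $V$. We call a constraint tree \define{unobstructed} if there are no root slot $\sigma$ and $p\in\mathcal O_\sigma$ with $p\preceq\sigma$ in its demand system.

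\begin{theorem}\label{thmObs}
Every constraint tree with an admissible realization is unobstructed. Every regular unobstructed constraint tree has a tight realization.
\end{theorem}

\begin{proof}
If there is an admissible realization, then $\sigma\preceq I(\sigma)$ by Lemma~\ref{lemSound}. So $p\preceq\sigma$ implies $p\preceq I(\sigma)$, and hence $p\notin\mathcal O_\sigma$.

Now suppose the tree is regular and unobstructed. Identify two slots if their nodes have the same labelled subtree and their ends occupy the same positions. This gives a finite hereditary system, and the graph of the quotient map is a simulation in both directions. So each root slot $\sigma$ is $\preceq$-equivalent to a pattern. That pattern is above no member of $\mathcal O_\sigma$, whence $\sigma\preceq I(\sigma)$. Now apply Lemma~\ref{lemReal}.
\end{proof}

We use the following standard facts; see \cite{GTW}. An $\sf MSO$-definable set of labelled trees is recognized by a parity tree automaton, and if it is nonempty, it contains a regular tree \cite{Rabin}. Alternating parity automata are complemented by dualizing. One with $q$ states is equivalent to a nondeterministic parity automaton with $2^{\mathrm{poly}(q)}$ states and $\mathrm{poly}(q)$ priorities \cite{MS}. Emptiness of a nondeterministic tree automaton of size $N$, whose acceptance condition is a conjunction of parity conditions with $d$ priorities in all, is decidable in time $(2N)^{\mathrm{poly}(d)}$. On words, the nondeterministic automaton can be generated on the fly in polynomial space \cite{KV,MH}, and emptiness is tested by guessing a lasso.

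\begin{prop}\label{propTest}
Let $\mathcal A$ be a nondeterministic automaton of size $N$ on constraint trees of width $k$, whose acceptance condition is a conjunction of parity conditions with $d$ priorities in all. There is a test, running in time $(2N)^{\mathrm{poly}(k,d)}$, with the following properties.
\begin{enumerate}
\item If $\mathcal A$ accepts a tree with an admissible realization, then the test succeeds.
\item If the test succeeds, then $\mathcal A$ accepts a tree with a tight realization.
\end{enumerate}
On unary trees the test runs in space polynomial in $k$, $d$ and $\log N$, provided that the states, transitions and priorities of $\mathcal A$ can be recognized in such space.
\end{prop}

\begin{proof}
The test asks whether $\mathcal A$ accepts an unobstructed tree.

For a fixed pattern $p$, the relation $p\preceq\sigma$ is described by a game that starts at $(p,\sigma)$. At a position $(t,s)$, Challenger picks $\pi\in\Pi(t)$, losing if there is none. Matcher takes finitely many successor steps from $s$ and picks a demand $\pi'$ issued by the slot reached, losing if she never does so. Challenger then picks $i$, and play continues at $(\pi_i,\pi'_i)$. Matcher wins if there are infinitely many rounds. Her winning positions form the largest simulation.

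Every step from slot to slot descends one level of the tree, and a node has $O(k^2)$ slots. Since the sets $\mathcal O_\sigma$ are fixed and finite, the obstructed trees are recognized by an alternating B\"uchi automaton with $O(k^2)$ states. We complement it, remove alternation, and take the product with $\mathcal A$. This gives the stated bounds.

Item 1 follows from the first part of Theorem~\ref{thmObs}. If the test succeeds, then the product accepts a regular tree, and item 2 follows from the second part.
\end{proof}

Without attachments, the argument uses nothing about $V$ except that it is linearly ordered. For a linear order $D$, define a \define{realization in $D$} as before, with $\zero$ and $\one$ sent to two new endpoints $-\infty$ and $+\infty$.

\begin{theorem}\label{thmOrder}
For every linear order $D$, it is decidable, within the bounds of Proposition~\ref{propTest}, whether an automaton on constraint trees without attachments accepts a tree that has a realization in $D$.
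\end{theorem}

\begin{proof}
Take intervals to be pairs $u<v$ in $D\cup\{\pm\infty\}$, and take $\sqsubseteq$ to be inclusion. Omit all ends of the form $x^\pm$ and $c^\pm$. The splitting of $(u,v)$ at $c$ becomes $((u,c),(c,v))$, and demands become pairs. Lemma~\ref{lemShrink} is no longer needed, and Lemma~\ref{lemSplit} is immediate, with $e$ the inclusion map. The proofs from Proposition~\ref{propWqo} to Proposition~\ref{propTest} apply with the omitted entries deleted. Every realization is now both admissible and tight.
\end{proof}

\section{Specifications}

In this section we introduce an intermediate formalism into which all our logics translate. Let $\T$ be either the binary tree $\{0,1\}^*$ or the unary tree $0^*$; in the unary case, references to right children are to be ignored. A \define{signal} consists of finitely many functions $\T\to V$, called \define{registers}. A \define{local condition} is a Boolean combination of inequalities between $0$, $1$, and the values of registers at a node and its children.

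A \define{term} $P$ is built from registers and two placeholders $\alpha,\beta$ using $\wedge$ and $\vee$. We write $P_n(a,b)$ for its value when $\alpha=a$, $\beta=b$, and the registers are read at $n$. For $0<r\le 1$, whether $P_n(a,b)\ge r$ depends monotonically on whether $a\ge r$ and whether $b\ge r$, and not otherwise on $a$ and $b$.

\begin{defn}
A \define{derivation} of level $r$ from $n$ is a finite subtree $D\subseteq\T$ with root $n$, possibly with leaves, such that
\[
P_m(1_D(m0),1_D(m1))\ge r\qquad\text{for all }m\in D,
\]
where $1_D$ is the characteristic function of $D$. A \define{weak derivation} is allowed to be infinite, provided that none of its branches turns left infinitely often.

A register $x$ is \define{(weakly) supported} by $P$ if $x(n)=P_n(x(n0),x(n1))$ for every $n$, and for every $n$ and every real $r<x(n)$ there is a (weak) derivation of level $r$ from $n$. Being \define{(weakly) co-supported} is the dual notion, obtained by reversing the order of the truth values.
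\end{defn}

If $y$ is any solution of the equation and $D$ is a derivation of level $r$, then $y\ge r$ on $D$, by induction from the leaves. So a register supported by $P$ is the least solution, and is determined by the registers occurring in $P$. Dually, a co-supported register is the greatest solution.

\begin{defn}
Let $\Theta$ be an $\sf MSO$ property of subsets of $\T$. A \define{$\Theta$-specification} consists of a local condition required at all nodes, a local condition required at the root, a list of (weak) support and co-support conditions, and a distinguished register. The set of nodes where this register is positive is required to satisfy $\Theta$.
\end{defn}

\begin{prop}\label{propSpec}
For fixed $V$ and $\Theta$, the existence of a signal satisfying a given $\Theta$-specification is decidable in {\sc exptime} on the binary tree and in {\sc pspace} on the unary tree.
\end{prop}

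\begin{proof}
We describe the treatment of support conditions; co-support conditions are dual. Following the breakpoint construction of \cite{MH}, we certify that $x$ is supported by $P$ using a set of \emph{start nodes}, which contains the root, and an extra register $\rho$, subject to the following conditions.
\begin{enumerate}
\item[(C1)] If a child $m$ of $n$ is not a start node, then $\rho(m)=\rho(n)$.
\item[(C2)] $P_n(a_0,a_1)\ge\rho(n)$, where $a_i$ is $0$ if $ni$ is a start node and $1$ otherwise.
\item[(C3)] Every branch contains infinitely many start nodes. For weak support, this is required only of branches that turn left infinitely often.
\end{enumerate}
By K\"onig's lemma, the start nodes then cut $\T$ into (weak) derivations, and the one rooted at $n$ has level $\rho(n)$.

We present a signal and its certificates as a constraint tree, replacing each node $n$ of $\T$ by a block of nodes. Equal values are represented by the same variable. The block begins with a bag holding $\zero$, $\one$, the values of the original registers at $n$, and the values $\rho(n)$ inherited through (C1). First, for each certificate in which $n$ is a start node, $\rho(n)$ is either declared equal to $x(n)$, or inserted immediately below $x(n)$ and attached to it. Next, the values of the original registers at the children of $n$ are inserted one by one. Finally, the tree passes to the blocks of the children, each retaining only what it needs. The block of the root is preceded by insertions of the values at the root. The width of this tree and the length of each block are linear in the size of the specification.

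An automaton $\mathcal A$ guesses this structure. Its state records the position of each register in the bag, which of $n$ and its children are start nodes, the progress through the block, and a state of a fixed parity automaton for $\Theta$. The local conditions, the equations for the supported registers, (C1) and (C2) can all be read off the states. Each instance of (C3) is a parity condition with at most three priorities. Thus $\mathcal A$ has exponential size and polynomially many priorities, and its transitions can be recognized in polynomial space. By Proposition~\ref{propTest}, it suffices to prove the following two claims.

\medskip\noindent
\emph{If a signal satisfies the specification, then $\mathcal A$ accepts a tree with an admissible realization.}
We build the certificates from the root down. Let $n$ be a start node and $c=x(n)$. If $c$ is a limit of smaller elements of $V$, choose $\rho(n)\in V\cap(c^-,c)$ above all values in the current bag that are below $c$. Otherwise put $\rho(n)=c$. In either case there is a (weak) derivation $D$ of level $\rho(n)$ from $n$. In the first case this is because $\rho(n)<c$. In the second, take $D=\{n\}$ if $c=0$. If $c>0$, take $D$ of level $r<c$ where $V\cap[r,c)=\varnothing$; as terms have values in $V$, this $D$ also has level $c$. We keep $\rho$ constant on $D$, and make the children of members of $D$ that lie outside $D$ start nodes. Conditions (C1)--(C3) hold, and the actual values form an admissible realization.

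\medskip\noindent
\emph{If $\mathcal A$ accepts a tree with a tight realization, then some signal satisfies the specification.}
Read off a signal from the realization and an accepting run. The local conditions, the equations and $\Theta$ hold. Given $n$ and $0\le r<x(n)$, we must find a (weak) derivation of level $r$ from $n$. Choose $N$ with $2^{-N}<x(n)-r$.

We grow a subtree $D$ from $n$, visiting only nodes $m$ with $x(m)\ge x(n)$. If $m$ is not a start node of depth at least $N$, we add and visit those children of $m$ at which $x$ is at least $x(n)$. The equation for $x$ then gives $P_m(1_D(m0),1_D(m1))\ge x(n)>r$. If $m$ is a start node of depth at least $N$, we append the derivation rooted at $m$ and stop there. By tightness, its level is
\[
\rho(m)>x(m)-2^{-N}>r.
\]
Every branch to which (C3) applies has two start nodes below $n$ of depth at least $N$, if it passes through $n$ at all, and so is not contained in $D$. Hence $D$ is as required.
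\end{proof}

\section{Decidability}

It remains to express falsifiability by a specification. We use one register for each subformula, denoted by the subformula itself. The propositional connectives give local conditions, so only the tenses need attention.

\begin{lem}\label{lemLinear}
Let $\mathcal C$ be an $\sf MSO$-definable class of countable flows. For a suitable $\Theta$, falsifiability over $\mathcal C$ reduces in polynomial time to satisfiability of $\Theta$-specifications on the binary tree. Falsifiability over $\mathbb N$ reduces to satisfiability of specifications on the unary tree.
\end{lem}

\begin{proof}
Order $\T=\{0,1\}^*$ from left to right, so that $n0w<n<n1w'$, and let $\T_n$ be the subtree at $n$. This order is $\sf MSO$-definable and isomorphic to $\mathbb Q$. Let $\Theta$ say that a set of nodes, so ordered, belongs to $\mathcal C$. Call a node \emph{marked} if the distinguished register is positive there. The marked nodes form our flow, and every member of $\mathcal C$ can be so represented.

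Let $\chi=\varphi\U\psi$. Let $\varphi'$ and $\psi'$ agree with $\varphi$ and $\psi$ at marked nodes, and be $1$ and $0$ respectively elsewhere. At a marked node, the correct value of $\chi$ is that of $\varphi'\U\psi'$ in the whole of $\T$. We add registers with the intended values
\begin{align*}
A(n)&=\inf\{\varphi'(m):m\in\T_n\},\\
B(n)&=\sup_{m\in\T_n}\bigl(\psi'(m)\wedge\inf\{\varphi'(l):l\in\T_n,\ l<m\}\bigr),\\
C(n)&=\sup_{m>\T_n}\bigl(\psi'(m)\wedge\inf\{\varphi'(l):\T_n<l<m\}\bigr),
\end{align*}
and a register $A_0$ with $A_0(n)=A(n0)$. We require that
\begin{itemize}
\item $A$ be co-supported by $\alpha\wedge\varphi'\wedge\beta$;
\item $B$ be supported by $\alpha\vee(A_0\wedge(\psi'\vee(\varphi'\wedge\beta)))$;
\item $C$ be $0$ at the root, and at every node $n$,
\begin{gather*}
\chi(n)=B(n1)\vee(A(n1)\wedge C(n)),\\
C(n0)=\psi'(n)\vee(\varphi'(n)\wedge\chi(n)),\qquad C(n1)=C(n).
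\end{gather*}
\end{itemize}
The intended values satisfy all the equations. They also satisfy the support conditions: the path from $n$ to $m$ is a derivation whose level is the term indexed by $m$ in $B(n)$, and dually for $A$. Conversely, the first two requirements determine $A$ and $B$, and the third then determines $C$ and $\chi$ from the root down.

For $\chi=\G\varphi$ we use the same $A$, and require $C$ to be $1$ at the root, with $\chi(n)=A(n1)\wedge C(n)$, $C(n0)=\varphi'(n)\wedge\chi(n)$ and $C(n1)=C(n)$. The past tenses are mirror images. Finally, we add the register $A$ for the input formula and require it to be below $1$ at the root.

For $\mathbb N$, identify $n$ with $0^n$ and let $\Theta$ be trivial. The value of $\varphi\U\psi$ at $n$ is $B(n+1)$, where $B$ is supported by $\psi\vee(\varphi\wedge\alpha)$. The value of $\G\varphi$ is $A(n+1)$, where $A$ is co-supported by $\varphi\wedge\alpha$. The past tenses are determined by their values at $0$ and their one-step recurrences, which are local conditions. The root condition is as before.
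\end{proof}

\begin{lem}\label{lemBranch}
Falsifiability in branching $V$-models reduces in polynomial time to satisfiability of specifications on the binary tree, with trivial $\Theta$.
\end{lem}

\begin{proof}
View the binary tree as a forest of copies of $\omega^{<\omega}$, in which $n0$ is the first successor of $n$ and $n1$ is its next sibling. By Lemma~\ref{lemLS}, it suffices to look for a model on this forest in which the input formula is below $1$ at the root. A \emph{path} will mean a path in the forest.

For each subformula $\chi$, add a register $\chi^\vee$ supported by $\chi\vee\beta$ and a register $\chi^\wedge$ co-supported by $\chi\wedge\beta$. These are the supremum and infimum of $\chi$ over a node and its later siblings. The value of $\E\X\chi$ at $n$ is then $\chi^\vee(n0)$, and that of $\A\X\chi$ is $\chi^\wedge(n0)$.

For $0<r\le1$, say that a path \emph{reaches} $r$ if $\psi\ge r$ at one of its points and $\varphi\ge r$ at all earlier points.

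Let $\chi=\E(\varphi\U\psi)$. We require that $\chi(n)=\psi(n)\vee(\varphi(n)\wedge\chi^\vee(n0))$, and that $\chi^\vee$ also be supported by $(\psi\vee(\varphi\wedge\alpha))\vee\beta$. For this term, there is a derivation of level $r$ from $n$ if and only if some path starting at $n$ or a later sibling reaches $r$. So the true values meet the requirements. Conversely, the support condition determines $\chi^\vee$, and the equation then determines $\chi$.

Let $\chi=\A(\varphi\U\psi)$. We require that $\chi(n)=\psi(n)\vee(\varphi(n)\wedge\chi^\wedge(n0))$, and that $\chi^\wedge$ be weakly supported by $(\psi\vee(\varphi\wedge\alpha))\wedge\beta$. We claim that there is a weak derivation of level $r$ from $n$ if and only if every path starting at $n$ or a later sibling reaches $r$. Indeed, a weak derivation contains the later siblings of each of its members. Each member either has $\psi\ge r$, or has $\varphi\ge r$ and has all its successors in the derivation. No infinite path stays in the derivation, since it would give a branch with infinitely many left turns. For the converse, take the nodes that these paths visit up to and including their first point with $\psi\ge r$.

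By the claim, the true values meet the requirements. The claim also shows that in any signal meeting them, $\chi^\wedge$ is at most its true value, and hence so is $\chi$. For the opposite inequality, suppose $\chi(n)<r$. The equation gives $\psi(n)<r$, and either $\varphi(n)<r$ or $\chi<r$ at some successor of $n$. Iterating, we find a path from $n$ that does not reach $r$. So the true value of $\chi$ at $n$ is at most $r$.

The formulas $\A(\varphi\Rel\psi)$ and $\E(\varphi\Rel\psi)$ are the order duals of these two cases.
\end{proof}

Our main result now follows.

\begin{theorem}\label{thmMain}
Let $V$ be any G\"odel set.
\begin{enumerate}
\item $\gtl_V(\mathbb N)$ is {\sc pspace}-complete.
\item $\gtl_V(\mathcal C)$ is in {\sc exptime} for every $\sf MSO$-definable class $\mathcal C$ of countable flows.
\item $\gctl_V$ is {\sc exptime}-complete.
\end{enumerate}
\end{theorem}

\begin{proof}
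The upper bounds follow from Proposition~\ref{propSpec} and Lemmas~\ref{lemLinear} and~\ref{lemBranch}. For the lower bounds, replace each variable $p$ by $\neg\neg p$. All subformulas other than variables then take values in $\{0,1\}$ and behave classically. This reduces classical $\sf LTL$, which is {\sc pspace}-hard \cite{SC}, to the first logic, and classical $\sf CTL$, which is {\sc exptime}-hard \cite{EH,FL}, to the third.
\end{proof}

\begin{corollary}
For every $V$, the logics of $\mathbb Z$, of $\mathbb Q$, of all flows and of all well-orders are in {\sc exptime}.
\end{corollary}

\begin{proof}
The flows $\mathbb Z$ and $\mathbb Q$ are $\sf MSO$-definable among countable flows. The other two classes are $\sf MSO$-definable and closed under subflows, so Lemma~\ref{lemLS} applies.
\end{proof}

The theorem also covers the superintuitionistic reading of the language. In the bi-relational semantics of \cite{calculus}, the value of a formula at a given time is a downward closed subset of a linear order $W$, and suprema and infima are unions and intersections.

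\begin{corollary}
Theorem~\ref{thmMain} holds for the bi-relational semantics over any fixed nonempty countable linear order $W$.
\end{corollary}

\begin{proof}
We use the correspondence between linear frames and G\"odel sets of \cite{BP}. Give the points of $W$ positive weights with sum $1$, and send each downward closed set to its total weight. This map is strictly increasing and preserves arbitrary suprema and infima, so its image is a G\"odel set. The bi-relational clauses for $\imp$ and $\dimp$ correspond to the G\"odel operations on this set.
\end{proof}

\section{Concluding remarks}

We have shown that every set of truth values yields a decidable G\"odel temporal logic, over linear and over branching time. For the natural numbers and for $\sf CTL$, the complexity is exactly that of the classical logic. Thus the dependence on $V$, which destroys axiomatizability for many first-order G\"odel logics, is confined in the temporal setting to a finite set of obstructions.

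Our algorithms are not uniform in $V$, since the obstructions are obtained from a well-quasi-ordering argument. Some non-uniformity is to be expected: by Example~\ref{ex}, deciding a single formula already tells us whether $V$ is well-ordered.

Two questions are left open. The first is whether each $\gtl_V(\mathbb N)$ is obtained by adding finitely many axioms to the calculus of \cite{journal}. The obstructions are natural candidates for such axioms, but we have not shown that they can be expressed by formulas. The second concerns the real line as a flow, with $V$ arbitrary. There, truth values must converge along uncountably many branches to limits that need not occur in any bag, and attachments do not capture this.

\end{document}
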